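\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Covariance Bounds for Isoperimetry on Convex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen E.~Milman's Riemannian version of Bobkov's isoperimetric bound by taking into account the covariance of a convex set in normal coordinates. A first improvement is dimension-free and rests on a Riemannian form of Klartag's improved Lichnerowicz inequality. Assuming also a bound on the derivative of the curvature, we transfer the recently proved Kannan--Lov\'asz--Simonovits (KLS) conjecture to manifolds, with an explicit curvature correction. When the Ricci curvature is pinched the correction is a constant, so that the KLS bound holds for all convex subsets of such manifolds, uniformly in the dimension.
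\end{abstract}

\section{Introduction}

Our starting point is the following theorem of E.~Milman \cite[Theorem 1.2]{Mil}, which carries a Euclidean estimate of Bobkov \cite{Bob07} over to manifolds.

\begin{thm*}[Milman]
Let $(M,g)$ be a complete oriented Riemannian manifold with $\Ric\ge0$, $\sec\le\kappa$ and $\inj(M)\ge\pi/\sqrt\kappa$. Let $X$ be uniformly distributed in a geodesically convex bounded domain $K$ with (possibly empty) $C^2$ boundary. Suppose that $E_{x_0}+2S_{x_0}<\pi/(2\sqrt\kappa)$, and that $K\cap B(x_0,E_{x_0}+2S_{x_0})$ can be approximated from outside by geodesically convex $C^2$ domains. Then:
\[
D_{Che}(K)\ge c\,\frac{\sqrt{1-\frac2\pi E_{x_0}\sqrt\kappa}}{\sqrt{E_{x_0}S_{x_0}}}~.
\]
\end{thm*}

Here $E_x=\E\,d(X,x)$ and $S_x=\S(d(X,x))$, where $d$ is the geodesic distance and $\S$ stands for standard deviation. The Cheeger constant of a probability measure $\mu$ is
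\[
D_{Che}(\mu)=\inf_{0<\mu(A)<1}\frac{\mu^+(A)}{\min(\mu(A),1-\mu(A))}~,\qquad
\mu^+(A)=\liminf_{h\to0}\frac{\mu\{d(\cdot,A)<h\}-\mu(A)}{h}~,
\]
and $D_{Che}(K)$ refers to the uniform measure on $K$. The letters $c,C$ denote positive universal constants, and $1/0=+\infty$. Two alternatives to the assumption on $\inj(M)$ are offered in \cite{Mil}, and each of them implies it.

\medskip

In Euclidean space, Bobkov's bound has been superseded. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that $D_{Che}(K)^{-2}$ is comparable to the largest eigenvalue of the covariance matrix of $K$. A long line of work based on Eldan's stochastic localization \cite{Eld} included Klartag's logarithmic bound \cite{Kla23}, and recently ended in a proof of the conjecture. We refer to Bizeul--Klartag--Lehec \cite{BKL}, whose argument builds on a criterion of Song and Zhang, and to Balasubramanian--Kasiviswanathan \cite{BK}. In terms of the Poincar\'e constant $C_P$, the result is \cite[Theorem 1.1]{BKL}:
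\begin{equation}\label{eq:KLS}
C_P(\eta)\le C\,\|\Cov(\eta)\|_{op}\quad\text{for every log-concave probability measure $\eta$ on }\Real^n.
\end{equation}

These arguments depend on linear functions, and to our knowledge they have not been extended to convex sets in general curved spaces. Normal coordinates do not transplant them: such a chart destroys convexity, and it distorts volume by a factor which may be exponential in the dimension. What does extend is the classical localization method, by Klartag's needle decomposition \cite{Kla17}. There is also an analogue of (\ref{eq:KLS}) for entire flat tori \cite{MilTori}.

\medskip

We obtain covariance bounds in the following setting, which is fixed throughout. The manifold $(M,g)$ is complete, of dimension $n\ge2$, and for some $0\le\kappa\le\Lambda$,
\[
-\Lambda\le\sec\le\kappa~,\qquad\inj(M)\ge\pi/\sqrt\kappa~.
\]
The domain $K$ is bounded and geodesically convex, with (possibly empty) $C^2$ boundary. The random point $X$ has law $\mu=e^{-\psi}vol_M|_K$, where $\psi\in C^\infty(M)$, and for some $\rho\ge0$,
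\[
\Ric_\mu:=\Ric+\nabla^2\psi\ge\rho\,g\quad\text{on }K.
\]
Milman's setting is the case of constant $\psi$ and $\rho=0$. There the lower sectional bound is no restriction, since $\Ric\ge0$ and $\sec\le\kappa$ force $\sec\ge-(n-2)\kappa$.

\begin{dfn*}
For $x\in M$ let $\log_x=\exp_x^{-1}$, which is defined off the cut locus of $x$ and hence almost everywhere. Define $\sigma_x$ and $\tau_x$ by:
\[
\sigma_x^2=\|\Cov(\log_xX)\|_{op}~,\qquad
\frac1{\tau_x^2}=\rho+\frac{\big(1-\frac2\pi E_x\sqrt\kappa\big)_+}{E_xS_x}~.
\]
A \emph{barycenter} of $\mu$ is a minimizer of $x\mapsto\E\,d(X,x)^2$.
\end{dfn*}

For $\rho=0$, Milman's conclusion reads $D_{Che}^{-2}\le C\tau_{x_0}^2$.

\begin{thm}[Improved Bobkov bound]\label{thm:A}
For every $x_0\in M$:
\[
D_{Che}(\mu)^{-2}\le C\min\Big(\tau_{x_0}^2~,~\sigma_{x_0}\tau_{x_0}+\Lambda E_{x_0}^2\,\tau_{x_0}^2\Big)~.
\]
\end{thm}

The first term recovers Milman's theorem without its two conditions on $x_0$. The second improves on it by the factor $\sigma_{x_0}/\tau_{x_0}+\Lambda E_{x_0}^2$, in which the dimension does not appear. The proof does not use (\ref{eq:KLS}). The next result does use it. We write $\|\nabla\Rm\|$ for the supremum of $|(\nabla_{w_1}\Rm)(w_2,w_3)w_4|$ over unit vectors, where $\Rm$ is the curvature tensor.

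\begin{thm}[Riemannian KLS bound]\label{thm:B}
Assume in addition that $\|\nabla\Rm\|\le\Lambda^{3/2}$. Then for every $x_0\in M$:
\begin{equation}\label{eq:B1}
D_{Che}(\mu)^{-2}\le C\Big(\sigma_{x_0}^2+\Lambda E_{x_0}^2\,\tau_{x_0}^2\,\big(1+n\Lambda\tau_{x_0}^2\big)\Big)~.
\end{equation}
If $x_0$ is a barycenter of $\mu$, then:
\begin{equation}\label{eq:B2}
D_{Che}(\mu)\ge\frac{c}{(1+n\Lambda\tau_{x_0}^2)\,\sigma_{x_0}}~.
\end{equation}
\end{thm}

\begin{cor}[KLS under Ricci pinching]\label{cor:C}
Assume that $\|\nabla\Rm\|\le\Lambda^{3/2}$, and that $\Ric_\mu\ge\delta n\Lambda\,g$ on $K$ for some $\delta\in(0,1]$. Let $x_0$ be a barycenter of $\mu$. Then, whatever the size of $K$:
\[
D_{Che}(\mu)\ge c\,\delta/\sigma_{x_0}~.
\]
If $K\subset B(x_0,\pi/(2\sqrt\kappa))$, then conversely $D_{Che}(\mu)\le\pi/\sigma_{x_0}$.
\end{cor}

The corollary applies with $\kappa=\Lambda=4$ and $\delta=1/8$ to the uniform measure on any convex $K$ in a compact rank one symmetric space, suitably normalized. By Klingenberg's injectivity radius estimate, the same holds in every simply connected manifold with $1<\sec\le4$ and $\|\nabla\Rm\|\le8$.

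\begin{rem}
To compare the bounds, drop the subscript $x_0$ and suppose that $E\simeq\sqrt n\,\sigma$ and $S\simeq\sigma$, as for a Euclidean cube and its center. Milman's theorem gives $D_{Che}\ge cn^{-1/4}/\sigma$, however small the curvature is. Theorem \ref{thm:A} gives $cn^{-1/8}/\sigma$ when $\Lambda E^2\le n^{-1/4}$. Theorem \ref{thm:B} gives the optimal order $c/\sigma$ when $\Lambda E^2\le n^{-1/2}$, and it does so at every scale under Ricci pinching. In the pinched case the bound $c\sqrt\rho$ is also available, but at $\Lambda E^2=n^{-1/2}$ it too falls short by the factor $n^{1/4}$.
\end{rem}

\begin{rem}
We do not prove that the corrections in Theorems \ref{thm:A} and \ref{thm:B} are necessary. When $\rho=0$ and $\Lambda E^2\ge1$, our bounds have the same order as Milman's. Whether $D_{Che}\ge c/\sigma$ holds for all sets with $\Lambda E^2\le c$, without Ricci pinching, is left open.
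\end{rem}

The paper is arranged as follows. Section \ref{sec:warm} adapts known arguments to replace $\mu$ by a positively curved measure. In Section \ref{sec:log} we estimate normal coordinates, and check that the replacement does not spoil the covariance. Section \ref{sec:A} proves Theorem \ref{thm:A}; its main new ingredient is a trace-norm estimate for the heat flow. In Section \ref{sec:B} we show that positive curvature makes a Gaussian smoothing of the measure log-concave in normal coordinates, and deduce Theorem \ref{thm:B}.

\section{Warm Up}\label{sec:warm}

We say that $(\Omega,\nu)$ is $CD(\varrho)$ if $\Omega\subset M$ is a bounded geodesically convex domain, and $\nu$ is a probability measure on $\Omega$ with smooth positive density and $\Ric_\nu\ge\varrho g$. The Poincar\'e constant $C_P(\nu)$ is the least constant such that $\Var_\nu f\le C_P(\nu)\int|\nabla f|^2d\nu$ for all Lipschitz $f$. We will use Cheeger's inequality and one consequence of it:
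\begin{equation}\label{eq:Cheeger}
C_P(\nu)\le\frac4{D_{Che}(\nu)^2}~,\qquad\|u-\E_\nu u\|_{L^4(\nu)}\le\frac C{D_{Che}(\nu)}\quad\text{for $1$-Lipschitz }u~.
\end{equation}
For the latter, apply the Poincar\'e inequality to $u$ and to $(u-\E_\nu u)^2$.

The first lemma is a form of Milman's principle that weak concentration implies isoperimetry under convexity \cite{Mil09}. The proof is in the manner of \cite[Section 5]{Kla17}.

\begin{lem}\label{lem:needle}
Let $(\Omega,\nu)$ be $CD(\varrho)$ with $\varrho\ge0$. Then:
\begin{enumerate}
\item $D_{Che}(\nu)\ge c\sqrt\varrho$.
\item $D_{Che}(\nu)\ge1/(8\,\E_\nu d(x_0,\cdot))$ for every $x_0\in M$.
\item Let $\nu'$ be a probability measure with $\|d\nu'/d\nu\|_{L^2(\nu)}\le m$, such that $\Var_{\nu'}u\le b^2$ for all $1$-Lipschitz $u$. Then $D_{Che}(\nu)\ge1/(8m^2b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu(A)=a\in(0,1)$. Apply the needle decomposition \cite[Theorems 1.2 and 1.5]{Kla17}, which needs no regularity of $\partial\Omega$, to the function $1_A-a$. It provides a $1$-Lipschitz function $u$ and a representation $\nu=\int\nu_I\,d\mathfrak q(I)$ as an average of probability measures, with the following properties for $\mathfrak q$-almost every $I$. The measure $\nu_I$ is carried by a minimizing geodesic $I$, on which $u$ is an arclength parameter. In this parameter $\nu_I$ has a density $p_I$ with $(-\log p_I)''\ge\varrho$. Finally, $\nu_I(A)=a$.

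The Cheeger constant of a log-concave density $p$ on the line is twice its value at the median, which is at least $\|p\|_\infty$ \cite{Bob99}. By Fatou's lemma:
\[
\nu^+(A)\ge\min(a,1-a)\,N~,\qquad N:=\int\|p_I\|_\infty\,d\mathfrak q(I)~.
\]
Each $p_I$ has variance at most $1/\varrho$, so $N\ge\sqrt{\varrho/12}$, proving (1). Moreover:
\[
\nu\{|u-t|\le h\}\le2hN\qquad\forall t\in\Real,~h>0~.
\]
For (2), extend $u$ to a $1$-Lipschitz function on $M$, and take $t=u(x_0)$ and $h=2\E_\nu d(x_0,\cdot)$. The left-hand side is then at least $1/2$. For (3), take $t=\E_{\nu'}u$ and $h=2b$. The set $\{|u-t|\le h\}$ has $\nu'$-measure at least $3/4$, and hence $\nu$-measure at least $9/(16m^2)$ by Cauchy--Schwarz.
\end{proof}

The next two statements are Riemannian versions of the Gaussian fitting argument of \cite{Mil12}. Recall that a set is strongly convex if any two of its points are joined by a unique minimizing geodesic of $M$, and this geodesic lies in the set. Balls of radius less than $\pi/(2\sqrt\kappa)$ in $M$ are strongly convex.

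\begin{lem}\label{lem:tail}
Let $(\Omega,\nu)$ be $CD(0)$ with $\Omega$ strongly convex, and let $f$ be a bounded convex function on $\Omega$ with $\S_\nu(f)\le b$, where $b>0$. Then, for a universal $C_1$:
\[
\int\exp\Big(\frac{(\E_\nu f-f)_+}{C_1b}\Big)d\nu\le2~.
\]
\end{lem}

\begin{proof}
For compact $A_0,A_1\subset\Omega$, let $A_t$ be the set of time-$t$ points of minimizing geodesics $[0,1]\to\Omega$ from $A_0$ to $A_1$. The Brunn--Minkowski inequality of \cite{CMS}, whose proof uses the curvature bound only along these geodesics, states that $\nu(A_t)\ge\nu(A_0)^{1-t}\nu(A_1)^t$. Hence $h\mapsto\nu\{f\le\E_\nu f+h\}$ is log-concave. By Chebyshev's inequality it is at least $3/4$ at $h=2b$ and at most $1/4$ at $h=-2b$. It is therefore at most $3^{-j}/4$ at $h=-(2+4j)b$ for all $j\ge0$, and the claim follows by integration.
\end{proof}

From now on $x_0$ is fixed and omitted from subscripts, and $r=d(x_0,\cdot)$. Lemma \ref{lem:needle}(2) and (\ref{eq:Cheeger}) give $S\le16E$. Set:
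\[
R=E+S\le17E~,\qquad K_0=K\cap B(x_0,R)~,\qquad\mu_0=\mu|_{K_0}/\mu(K_0)~.
\]
By the one-sided Chebyshev inequality, $\mu(K_0)\ge1/2$.

\begin{prop}\label{prop:fit}
We have $D_{Che}(\mu)\ge c/\tau$. If $E+2S\le\pi/(2\sqrt\kappa)$, then also $D_{Che}(\mu_0)\ge c/\tau$, and there is a measure $\nu_0=\omega\mu_0$ such that $\int\omega^2d\mu_0\le2$ and $(K_0,\nu_0)$ is $CD(c/\tau^2)$.
\end{prop}

\begin{proof}
Suppose first that $E+2S>\pi/(2\sqrt\kappa)$. Then $1-\frac2\pi E\sqrt\kappa<\frac4\pi S\sqrt\kappa$, and the left-hand side is positive only if $\sqrt\kappa<\pi/(2E)$. So $\tau^{-2}\le\rho+2/E^2$, and parts (1) and (2) of Lemma \ref{lem:needle} give $D_{Che}(\mu)\ge c/\tau$.

Otherwise $K_0$ is strongly convex. By Hessian comparison, $f=r^2/2$ satisfies on $K_0$:
\[
\nabla^2f\ge\sqrt\kappa r\cot(\sqrt\kappa r)\,g\ge\cos(\sqrt\kappa R)\,g\ge\big(1-\tfrac2\pi R\sqrt\kappa\big)g\ge\tfrac12\big(1-\tfrac2\pi E\sqrt\kappa\big)g~.
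\]
Also $\S_{\mu_0}(f)\le R\,\S_{\mu_0}(r)\le\sqrt2RS$. Put $t=1/(2\sqrt2C_1RS)$ and
\[
\omega=Z^{-1}\exp\big(t(\E_{\mu_0}f-f)\big)~,
\]
where $Z$ is the normalizing constant. Jensen's inequality gives $Z\ge1$, so $\int\omega^2d\mu_0\le2$ by Lemma \ref{lem:tail}. Since $R\le17E$, we have $\Ric_{\nu_0}\ge\rho g+t\nabla^2f\ge(c/\tau^2)g$. Lemma \ref{lem:needle}(1) and (\ref{eq:Cheeger}) yield $C_P(\nu_0)\le C\tau^2$. As $\|d\nu_0/d\mu\|_{L^2(\mu)}\le2$, Lemma \ref{lem:needle}(3) applies to both $\mu$ and $\mu_0$ with $\nu'=\nu_0$.
\end{proof}

\section{Estimating $\log_{x_0}$ on small balls}\label{sec:log}

Let $c_0>0$ be a sufficiently small universal constant. If $\Lambda E^2>c_0$, then Theorem \ref{thm:A} and (\ref{eq:B1}) already follow from Proposition \ref{prop:fit}. Until further notice we therefore assume $\Lambda E^2\le c_0$. Then $E+2S\le\pi/(2\sqrt\kappa)$, and
\[
\eps:=\Lambda R^2\le289\,c_0
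\]
is as small as we wish. Identify $T_{x_0}M$ with $\Real^n$. On $B(x_0,R)$ write $F=\log_{x_0}$ and $F_v=\ip{F,v}$, and let $e_v$ be the vector field obtained by parallel transport of $v\in\Real^n$ along the geodesics issuing from $x_0$. For a probability measure $\nu$ on this ball, put $\sigma(\nu)=\sup_{|v|=1}\S_\nu(F_v)$.

\begin{lem}\label{lem:chart}
Let $|v|=1$. The following hold on $B(x_0,R)$.
\begin{enumerate}
\item $|\nabla F_v-e_v|\le C\eps$, and $|\nabla_we_v|\le C\Lambda R|w|$ for every tangent vector $w$.
\item There is a convex function $f_v$ such that $f_v-F_v$ is $C\eps$-Lipschitz.
\item If $\|\nabla\Rm\|\le\Lambda^{3/2}$, then $\|\nabla^2F_v\|_{op}\le C\Lambda R$.
\end{enumerate}
\end{lem}

\begin{proof}
By polarization, $|\Rm(w_1,w_2)w_3|\le C\Lambda$ for unit vectors. We also need an elementary fact. If $Y:[0,1]\to\Real^n$ satisfies $Y(0)=0$ and $|Y''|\le C\eps|Y|+a$, then:
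\begin{equation}\label{eq:ODE}
\sup|Y'-Y(1)|\le\sup|Y''|~,\qquad\sup|Y|\le\sup|Y'|\le2(|Y(1)|+a)~.
\end{equation}
The first inequality holds because $Y(1)=\int_0^1Y'$, and the second follows from it since $\eps$ is small.

Let $\gamma(\theta)$ be a geodesic in the ball with $\gamma'(0)=w$ and $|w|=1$. Consider the variation $\Gamma(t,\theta)=\exp_{x_0}(tF(\gamma(\theta)))$, $t\in[0,1]$, and set $T=\partial_t\Gamma$ and $J=\partial_\theta\Gamma$, so that $|T|\le R$. Primes denote $D_t$, and fields along $\Gamma(\cdot,0)$ are read in a parallel frame. We have $D_tD_\theta-D_\theta D_t=\Rm(T,J)$ and:
\[
J''=\Rm(T,J)T~,\qquad J(0)=0~,\quad J(1)=w~,\quad J'(0)=dF(w)~.
\]
By (\ref{eq:ODE}), $|J|,|J'|\le2$ and $|J'(0)-J(1)|\le C\eps$. This is the first claim of (1). Next, $D_\theta e_v$ vanishes at $t=0$, and $(D_\theta e_v)'=\Rm(T,J)e_v$ has norm at most $C\Lambda R$. Integrating in $t$ gives the second claim.

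For (3), let $Y=D_\theta J$. Then $Y(0)=0$, and $Y(1)=0$ because $\gamma$ is a geodesic. From $Y'=D_\theta J'+\Rm(T,J)J$ we get $\ip{Y'(0),v}=\nabla^2F_v(w,w)$, and also:
\[
Y''=D_\theta\big(\Rm(T,J)T\big)+\Rm(T,J)J'+D_t\big(\Rm(T,J)J\big)~.
\]
Expand this using $D_\theta T=J'$ and $T'=0$. One term is $\Rm(T,Y)T$, and two are $(\nabla_J\Rm)(T,J)T$ and $(\nabla_T\Rm)(T,J)J$. Each remaining term is $\Rm$ evaluated on $T,J,J'$ in some order. Hence $|Y''|\le C\eps|Y|+C(\Lambda R+\Lambda^{3/2}R^2)$, and (\ref{eq:ODE}) gives $|Y'(0)|\le C\Lambda R$.

For (2) we use the almost linear functions of Jost and Karcher \cite{JK}. Let $y_\pm=\exp_{x_0}(\pm Rv)$ and:
\[
l=\frac{d(y_-,\cdot)^2-d(y_+,\cdot)^2}{4R}~.
\]
On $B(x_0,R)$ both distances are less than $2R<\inj(M)$. By two-sided Hessian comparison, the Hessians of $d(y_\pm,\cdot)^2$ and of $r^2$ are within $C\eps$ of $2g$ in operator norm. Thus $\|\nabla^2l\|_{op}\le C\eps/R$. Since $\nabla l(x_0)=v$, radial integration gives $|\nabla l-e_v|\le C\eps$. In view of (1), we may take $f_v=l+C'\eps r^2/R$ with $C'$ a large universal constant.
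\end{proof}

Call $(\Omega,\nu)$ \emph{regular} if $\overline\Omega\subset B(x_0,R)$, the boundary of $\Omega$ is smooth, and the density of $\nu$ is smooth and positive on $\overline\Omega$.

\begin{prop}\label{prop:reduce}
There is a regular $CD(c/\tau^2)$ pair $(\Omega,\nu)$ such that:
\[
\sigma(\nu)\le C(\sigma+\eps\tau)~,\qquad D_{Che}(\mu)^{-2}\le C\,C_P(\nu)~.
\]
\end{prop}

\begin{proof}
We first bound $\sigma(\nu_0)$. Let $|v|=1$, and take norms and expectations with respect to $\mu_0$. The function $k=f_v-F_v$ satisfies $\|k-\E k\|_4\le C\eps\tau$, by (\ref{eq:Cheeger}) and Proposition \ref{prop:fit}. Since $\S(F_v)\le\sqrt2\sigma$, it follows that $\S(f_v)\le C(\sigma+\eps\tau)$. By Lemma \ref{lem:tail}:
\[
\|(\E F_v-F_v)_+\|_4\le\|(\E f_v-f_v)_+\|_4+\|k-\E k\|_4\le C(\sigma+\eps\tau)~.
\]
Replacing $v$ by $-v$ bounds the other tail. Hence:
\[
\Var_{\nu_0}F_v\le\|\omega\|_2\,\|F_v-\E F_v\|_4^2\le C(\sigma+\eps\tau)^2~.
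\]

Next we round off $K_0$ from inside. Choose $b\in C^2(\overline K)$ which is positive in $K$ and equals $d(\cdot,\partial K)$ near $\partial K$; take $b=1$ if $\partial K=\emptyset$. Convexity gives $\nabla^2b\le0$ on $\partial K$. Along inward normal geodesics, the Riccati equation gives
\[
(\nabla^2b)'=-(\nabla^2b)^2-\Rm(\cdot,\nabla b)\nabla b\le\Lambda g~.
\]
So $\nabla^2b\le\Lambda b\,g$ near $\partial K$, and by compactness $\nabla^2(-\log b)$ is bounded below on $K$. For large $A$, the function
\[
H=-\log b-\log(R^2-r^2)+Ar^2
\]
therefore has positive definite Hessian on $K_0$. It also tends to $+\infty$ at $\partial K_0$.

Fix $a$ with $\nu_0\{H\le a-1\}\ge1/2$. By $C^2$ approximation there is a smooth $\tilde H$ with $|\tilde H-H|<1$ and $\nabla^2\tilde H>0$ on the compact convex set $\{H\le a+2\}$. The domain $\Omega=\{H<a+2,\ \tilde H<a\}$ is convex, has smooth boundary, and contains $\{H\le a-1\}$. Let $\nu$ be the normalized restriction of $\nu_0$ to $\Omega$. Then $\nu\le2\nu_0$, so $\sigma(\nu)\le\sqrt2\sigma(\nu_0)$ and $\|d\nu/d\mu\|_{L^2(\mu)}\le4$. Lemma \ref{lem:needle}(3) gives the bound on $D_{Che}(\mu)$.
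\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $(\Omega,\nu)$ be a regular $CD(\varrho)$ pair with $\varrho>0$. In this section all integrals over $\Omega$ and all norms $\|\cdot\|_2$ refer to $\nu$. Let $L$ be the associated weighted Laplacian with Neumann boundary conditions, and let $\lambda=1/C_P(\nu)$ be its spectral gap. Write $P_s=e^{sL}$, and let $p_s(x,y)$ be the symmetric kernel of $P_s$ with respect to $\nu$.

Klartag \cite[Theorem 1.3]{Kla23} proved in Euclidean space that $C_P(\nu)\le\sigma(\nu)/\sqrt\varrho$, by applying the Poincar\'e inequality to the partial derivatives of an eigenfunction. We will do the same in the frame $\{e_v\}$. The resulting error term is small in operator norm, but its Hilbert--Schmidt norm may be $\sqrt n$ times larger. To avoid this loss we need a dual estimate in the trace norm $\|\cdot\|_{tr}$, the sum of the singular values.

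\begin{prop}\label{prop:trace}
Let $\Phi:\overline\Omega\to\Real^n$ be smooth with $\int\Phi=0$, and let $f\ge0$ be Lipschitz. Then:
\[
\int f\,\big\|d(-L)^{-1}\Phi\big\|_{tr}\le18R\,\|\Phi\|_2\Big(\|f\|_2^2+\frac2\lambda\|\nabla f\|_2^2\Big)^{1/2}~.
\]
\end{prop}

\begin{proof}
We use two known properties of $P_s$, valid because $\Ric_\nu\ge0$ and $\Omega$ is convex. The first is the reverse logarithmic Sobolev inequality (\cite[Section 5.5]{BGL}, and \cite[Chapter 3]{Wang} for convex boundaries). For positive $\varphi$:
\begin{equation}\label{eq:rLSI}
s\,\frac{|\nabla P_s\varphi|^2}{P_s\varphi}\le P_s(\varphi\log\varphi)-P_s\varphi\log P_s\varphi~.
\end{equation}
The second is the evolution variational inequality on the $RCD(0,\infty)$ space $(\overline\Omega,d,\nu)$ \cite{AGS}. Put $h_s(z)=\int p_s(z,y)\log p_s(z,y)\,d\nu(y)\ge0$. With $W_2$ the quadratic Wasserstein distance, the inequality says that for almost every $s>0$:
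\[
\frac{d}{ds}\,\frac12W_2^2\big(p_s(z,\cdot)\nu,\,\nu\big)\le-h_s(z)~.
\]
Since $\Omega$ has diameter at most $2R$ and $h_s(z)$ is non-increasing in $s$, we deduce for all $z$:
\begin{equation}\label{eq:entropy}
\int_0^\infty h_s(z)\,ds\le2R^2~,\qquad h_s(z)\le\frac{2R^2}s~.
\end{equation}

Consider the Fisher information with respect to the starting point:
\[
I_s(x)=\int\frac{|\nabla_xp_{2s}(x,y)|^2}{p_{2s}(x,y)}\,d\nu(y)~.
\]
Apply (\ref{eq:rLSI}) to $\varphi=p_s(\cdot,y)$ and integrate in $y$. This gives $sI_s\le P_sh_s-h_{2s}\le P_sh_s$. Now use $f(x)^2\le2f(z)^2+2(f(x)-f(z))^2$, together with
\[
\iint(f(x)-f(z))^2p_s(x,z)=2\int f\,(f-P_sf)\le2s\|\nabla f\|_2^2
\]
and the second bound in (\ref{eq:entropy}). We obtain:
\[
s\int f^2I_s\le\iint f(x)^2h_s(z)p_s(x,z)\le2\int f^2h_s+8R^2\|\nabla f\|_2^2~.
\]
By the first bound in (\ref{eq:entropy}), it follows that:
\begin{equation}\label{eq:Fisher}
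\int_0^\infty se^{-\lambda s}\Big(\int f^2I_s\Big)ds\le4R^2\Big(\|f\|_2^2+\frac2\lambda\|\nabla f\|_2^2\Big)~.
\end{equation}

For $\Psi:\Omega\to\Real^n$, the differential $dP_{2s}\Psi(x)=\int\Psi(y)\otimes d_xp_{2s}(x,y)\,d\nu(y)$ is an average of rank one operators. The triangle inequality and Cauchy--Schwarz give $\|dP_{2s}\Psi\|_{tr}\le(I_s\,P_{2s}|\Psi|^2)^{1/2}$ pointwise, and hence:
\begin{equation}\label{eq:rankone}
\int f\,\|dP_{2s}\Psi\|_{tr}\le\Big(\int f^2I_s\Big)^{1/2}\|\Psi\|_2~.
\end{equation}

We finish with a square function argument. Put $\Psi_s=-sLP_s\Phi$. Every non-zero eigenvalue $a$ of $-L$ satisfies $a\ge\lambda$, and so:
\[
\int_0^\infty sa\,e^{-3sa}ds=\frac1{9a}~,\qquad\int_0^\infty e^{\lambda s}(sa\,e^{-sa})^2\,\frac{ds}s=\frac{a^2}{(2a-\lambda)^2}\le1~.
\]
By the spectral theorem:
\[
(-L)^{-1}\Phi=9\int_0^\infty P_{2s}\Psi_s\,ds~,\qquad\int_0^\infty e^{\lambda s}\|\Psi_s\|_2^2\,\frac{ds}s\le\|\Phi\|_2^2~,
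\]
where the first integral converges absolutely in $H^1(\nu)$. Apply (\ref{eq:rankone}) to each $\Psi_s$, then Cauchy--Schwarz in $s$ with weight $se^{-\lambda s}$, and then (\ref{eq:Fisher}). The assertion follows.
\end{proof}

\begin{thm}[Riemannian improved Lichnerowicz inequality]\label{thm:Lich}
For a regular $CD(\varrho)$ pair with $\varrho>0$:
\[
C_P(\nu)\le\frac{\sigma(\nu)}{\sqrt\varrho}+\frac{C\Lambda R^2}\varrho~.
\]
\end{thm}

\begin{proof}
Let $u$ be a Neumann eigenfunction with $-Lu=\lambda u$ and $\|\nabla u\|_2=1$. Then $\int u=0$ and $\|u\|_2^2=1/\lambda$. The weighted Reilly formula (see \cite{KM}) reads:
\[
\lambda=\int(Lu)^2=\int\|\nabla^2u\|_{HS}^2+\int\Ric_\nu(\nabla u,\nabla u)+\int_{\partial\Omega}\mathrm{II}(\nabla u,\nabla u)~.
\]
The boundary term is non-negative by convexity, so $\int\|\nabla^2u\|_{HS}^2\le\lambda-\varrho$.

Define $U:\overline\Omega\to\Real^n$ by $\ip{U,v}=\ip{\nabla u,e_v}$, so that $|U|=|\nabla u|$. Then $dU=A+W$, where:
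\[
\ip{Aw,v}=\nabla^2u(w,e_v)~,\qquad\ip{Ww,v}=\ip{\nabla u,\nabla_we_v}~.
\]
Clearly $\|A\|_{HS}=\|\nabla^2u\|_{HS}$, and Lemma \ref{lem:chart}(1) gives $\|W\|_{op}\le C\Lambda R|\nabla u|$. Set:
\[
\xi=\int U~,\qquad\Phi=U-\xi~,\qquad m=\|\Phi\|_2=\sqrt{1-|\xi|^2}~,\qquad Q=d(-L)^{-1}\Phi~.
\]
By the spectral theorem, $\int\|Q\|_{HS}^2\le m^2/\lambda$. The function $f=|\nabla u|$ satisfies $\|f\|_2=1$ and $\|\nabla f\|_2^2\le\int\|\nabla^2u\|_{HS}^2\le\lambda$. Integrating by parts and applying Proposition \ref{prop:trace}:
\begin{align*}
m^2=\int\ip{dU,Q}_{HS}&\le\int\|A\|_{HS}\|Q\|_{HS}+C\Lambda R\int f\,\|Q\|_{tr}\\
&\le m\sqrt{1-\varrho/\lambda}+C\eps\,m~.
\end{align*}
Therefore $m^2\le1-\varrho/\lambda+C\eps$, that is:
\begin{equation}\label{eq:xi}
|\xi|^2\ge\varrho/\lambda-C\eps~.
\end{equation}

On the other hand, choose a unit vector $v$ with $\ip{\xi,v}=|\xi|$. By Lemma \ref{lem:chart}(1):
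\[
|\xi|=\int\ip{\nabla u,e_v}\le\int\ip{\nabla u,\nabla F_v}+C\eps=\lambda\int uF_v+C\eps\le\sqrt\lambda\,\sigma(\nu)+C\eps~.
\]
As $|\xi|\le1$, this gives $|\xi|^2\le\lambda\sigma(\nu)^2+C\eps$. Comparing with (\ref{eq:xi}):
\[
C_P(\nu)^2\le\frac{\sigma(\nu)^2}\varrho+\frac{C\eps}\varrho\,C_P(\nu)~,
\]
and solving this quadratic inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The bound by $C\tau^2$ is Proposition \ref{prop:fit}, and it also settles the case $\Lambda E^2>c_0$. Otherwise, apply Theorem \ref{thm:Lich} to the pair given by Proposition \ref{prop:reduce}:
\[
D_{Che}(\mu)^{-2}\le C\big((\sigma+\eps\tau)\tau+\eps\tau^2\big)~.
\]
It remains to recall that $\eps\le289\Lambda E^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Assume now that $\|\nabla\Rm\|\le\Lambda^{3/2}$. The push-forward of $\nu$ under $F$ need not be log-concave, so (\ref{eq:KLS}) does not apply to it. We add Gaussian noise, just enough for the curvature $\varrho$ to absorb the non-linearity of $F$. Conditioning on the noisy observation is Eldan's localization \cite{Eld} at a fixed time; see also \cite{KP} for this point of view in Euclidean space.

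\begin{prop}\label{prop:smooth}
For a regular $CD(\varrho)$ pair with $\varrho>0$:
\[
C_P(\nu)\le C\Big(\sigma(\nu)^2+\frac{\Lambda R^2}\varrho+\frac{n\Lambda^2R^2}{\varrho^2}\Big)~.
\]
\end{prop}

\begin{proof}
Let $\beta=C\Lambda R$ be the bound from Lemma \ref{lem:chart}(3), and take any
\begin{equation}\label{eq:s}
s>\frac{4R\beta}\varrho+\frac{16n\beta^2}{\varrho^2}~.
\end{equation}
Let $Z$ have law $\nu$, let $G$ be an independent standard Gaussian vector in $\Real^n$, and put $Y=F(Z)+\sqrt sG$. The density $q$ of $Y$, and the conditional law $\nu_y$ of $Z$ given $Y=y$, are:
\[
q(y)=(2\pi s)^{-n/2}\int e^{-|y-F|^2/(2s)}d\nu~,\qquad d\nu_y\propto e^{-|y-F|^2/(2s)}d\nu~.
\]
Let $\mathcal B=\{y:|y|\le R+2\sqrt{ns}\}$. By Markov's inequality, $\mathbb P(Y\in\mathcal B)\ge3/4$.

Fix $y\in\mathcal B$. On $\Omega$ we have $|y-F|\le2R+2\sqrt{ns}$, so $\beta|y-F|/s\le\varrho$ by (\ref{eq:s}). Hence for every tangent vector $w$:
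\begin{align*}
\Ric_{\nu_y}(w,w)&=\Ric_\nu(w,w)+\frac{|dF(w)|^2-\ip{y-F,\nabla^2F(w,w)}}s\\
&\ge\frac{|dF(w)|^2}s~.
\end{align*}
The Brascamp--Lieb inequality on a weighted manifold with convex boundary \cite[Theorem 1.2]{KM} states that $\Var_{\nu_y}f\le\int\Ric_{\nu_y}^{-1}(df,df)\,d\nu_y$ whenever $\Ric_{\nu_y}>0$. We have $|dF_v(w)|\le|dF(w)|$ for $|v|=1$, and $|w|\le2|dF(w)|$ by Lemma \ref{lem:chart}(1). It follows that for $y\in\mathcal B$:
\begin{equation}\label{eq:post}
\Cov_{\nu_y}(F)\le s\,\mathrm{Id}~,\qquad\Var_{\nu_y}u\le4s\quad\text{for $1$-Lipschitz }u~.
\end{equation}

Differentiating under the integral sign, we obtain on $\mathcal B$:
\[
\nabla^2\log q(y)=\frac{\Cov_{\nu_y}(F)}{s^2}-\frac{\mathrm{Id}}s\le0~.
\]
So the law $\eta$ of $Y$ conditioned on $\{Y\in\mathcal B\}$ is log-concave. Its covariance is at most $\frac43(\sigma(\nu)^2+s)\mathrm{Id}$, and (\ref{eq:KLS}) gives $C_P(\eta)\le C(\sigma(\nu)^2+s)$.

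Let $u$ be $1$-Lipschitz on $\Omega$, and put $\hat u(y)=\int u\,d\nu_y$. Then $\nabla\hat u(y)=\Cov_{\nu_y}(u,F)/s$, so $|\nabla\hat u|\le2$ on $\mathcal B$ by (\ref{eq:post}) and Cauchy--Schwarz. The law of $Z$ conditioned on $\{Y\in\mathcal B\}$ is $\nu'=\int\nu_y\,d\eta(y)$, and:
\[
\Var_{\nu'}u=\int\Var_{\nu_y}u\;d\eta(y)+\Var_\eta\hat u\le4s+4C_P(\eta)\le C(\sigma(\nu)^2+s)~.
\]
Since $\nu'\le\frac43\nu$, Lemma \ref{lem:needle}(3) and (\ref{eq:Cheeger}) give $C_P(\nu)\le C(\sigma(\nu)^2+s)$. Now let $s$ decrease to the right-hand side of (\ref{eq:s}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Lambda E^2>c_0$, then (\ref{eq:B1}) follows from Proposition \ref{prop:fit}. Otherwise, Propositions \ref{prop:reduce} and \ref{prop:smooth} give:
\[
D_{Che}(\mu)^{-2}\le C\big((\sigma+\eps\tau)^2+\eps\tau^2+n\Lambda\eps\tau^4\big)~,
\]
which implies (\ref{eq:B1}). Thus (\ref{eq:B1}) holds with no restriction on $\Lambda E^2$.

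Now let $x_0$ be a barycenter. Almost surely $X$ lies off the cut locus of $x_0$, and then $x\mapsto d(X,x)^2$ is differentiable at $x_0$ with gradient $-2\log_{x_0}X$. Dominated convergence and minimality give $\E\log_{x_0}X=0$. Consequently:
\[
E^2\le\E|\log_{x_0}X|^2=\operatorname{tr}\Cov(\log_{x_0}X)\le n\sigma^2~.
\]
With $a=n\Lambda\tau^2$, the right-hand side of (\ref{eq:B1}) is therefore at most $C\sigma^2(1+a+a^2)$, and (\ref{eq:B2}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take $\rho=\delta n\Lambda$. Then $n\Lambda\tau^2\le1/\delta$, and (\ref{eq:B2}) gives the lower bound. On $B(x_0,\pi/(2\sqrt\kappa))$, Rauch's comparison theorem gives $\|d\log_{x_0}\|_{op}\le\pi/2$. If $K$ lies in this ball, applying (\ref{eq:Cheeger}) to the functions $\ip{\log_{x_0},v}$ yields $\sigma\le\pi/D_{Che}(\mu)$.
\end{proof}

\begin{rem}
The corollary contains a thin-shell theorem. Distance functions are $1$-Lipschitz, so under its assumptions (\ref{eq:Cheeger}) gives $S_y\le C\sigma_{x_0}/\delta$ for every $y\in M$.
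\end{rem}

\end{document}
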